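# Decay of correlations for billiards with flat cusps: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of H.-K. Zhang's theorem that, in the three-arc dispersing billiard with cusps of order $\beta>2$, correlations of piecewise Hölder observables are $O(n^{-1/(\beta-1)})$. The estimates inside a cusp come from exact identities for its scaling field. The rate then follows from a variation inequality on unstable curves and a recursion between the times $m$ and $5m$. We use no homogeneity strips, invariant manifolds, holonomy maps, local ergodic theorem, Young tower or coupling.

## 1. Background and the main results

A cusp slows the mixing of a dispersing billiard, because the particle can spend very many collisions in it. For cusps of positive curvature, Machta [Ma] predicted correlations of order $1/n$. Chernov and Markarian [CM2] proved this bound up to a logarithmic factor, which Chernov and Zhang [CZ2] removed. Zhang [Z] then treated cusps whose curvature vanishes at the vertex.

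The proof in [Z] has three parts. Asymptotic expansions along the entering, turning and exiting periods in a cusp give the expansion of an induced map. The theory of Young towers [Y1, Y2, C, CZ1] then gives the rate with a logarithmic loss; it requires curvature and distortion bounds, absolute continuity and mixing. Finally, transition probabilities between level sets of the return time remove the loss. Later work on related tables [JZ, JPZ, LPZ] keeps this framework. The general results of [VZ, BK] assume the regularity of the induced map, or its tower. The proof below needs none of this theory.

Fix $\beta>2$ and put $a=1/(\beta-1)$. The table $Q$ is bounded by three dispersing arcs $\Gamma_1,\Gamma_2,\Gamma_3$, the *walls*. Away from their endpoints they are $C^3$, with curvature $\mathcal K>0$. Any two walls meet at a vertex, and we assume:

**(h1)** In Cartesian coordinates $(s,z)$ centered at each vertex, the two walls are $z=\pm s^\beta/\beta$ for $0\le s\le\varepsilon_0$.

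We do not need the further assumption (h2) of [Z], that the $s$-axis meets the third wall perpendicularly.

The collision space $\mathcal M$ consists of three rectangles with the usual coordinates $(r,\varphi)$ of [CM1]. The collision map $\mathcal F$ preserves $d\mu=\varrho\,dr\,d\varphi$, where $\varrho=\cos\varphi/(2|\partial Q|)$. Let $S_n$ be the singular set of $\mathcal F^n$. A bounded function belongs to $\mathcal H(\gamma)$ if, for some integers $n_1\le n_2$, it is uniformly $\gamma$-Hölder on the components of $\mathcal M\setminus\bigcup_{n=n_1}^{n_2}S_n$.

**Theorem 1** (Zhang). *For $\gamma\in(0,1]$ and $f,g\in\mathcal H(\gamma)$ there is $C_{f,g}$ such that*
$$|\mu(f\circ\mathcal F^n\cdot g)-\mu(f)\mu(g)|\le C_{f,g}\,n^{-1/(\beta-1)},\qquad n\ge1.$$

Let $i_n(x)$ be the wall on which $\mathcal F^nx$ lies, and let $\mathcal A_j^k=\sigma(i_n:j\le n\le k)$. Let $\Theta(n)$ be the supremum of $|\operatorname{Cov}(u,w\circ\mathcal F^n)|$ over $\mathcal A_{-\infty}^0$-measurable $u$ and $\mathcal A_0^\infty$-measurable $w$ with $|u|,|w|\le1$. We deduce Theorem 1 from the following statement about itineraries.

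**Theorem 2.** $\Theta(n)=O(n^{-a})$.

*Convention.* We write $A\sim B$ when $A/B$ lies between two positive constants. The constants $C,c>0$ may change from line to line.

## 2. General scheme

Call a curve $t\mapsto(r,\varphi)$ *increasing* if $r'\varphi'\ge0$ and $(r',\varphi')\ne0$. Along its orbit let $\tau_n$ be the free path after the $n$-th collision, and put
$$\xi_n=\cos\varphi_n\,|r_n'|,\qquad \eta_n=|\varphi_n'|+\mathcal K_n|r_n'|,\qquad \kappa_n=2\mathcal K_n/\cos\varphi_n .$$
Here $\eta_n$ is the rate at which the outgoing direction turns. By the formula for $D\mathcal F$ [CM1, §2.11], the images of the curve are increasing and
$$\xi_{n+1}=\xi_n+\tau_n\eta_n,\qquad \eta_{n+1}=\eta_n+\kappa_{n+1}\xi_{n+1},\qquad |\varphi_{n+1}'|=\eta_n+\mathcal K_{n+1}|r'_{n+1}|.\tag{2.1}$$

By Gauss–Bonnet the three walls turn through a total angle $\pi$, so each wall lies on one side of each of its tangents. The rays issuing from an increasing curve diverge and do not cross. Since $Q$ is a disc, their far ends move monotonically along the other two walls. So $\mathcal F$ cuts the curve at most once, at a ray that is tangent to a wall or runs into a vertex. By induction:

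**(I)** On an increasing curve, the points with a given itinerary $i_0,\dots,i_n$ form an interval, on which $\mathcal F^n$ is smooth.

The reflection $\varphi\mapsto-\varphi$ reverses time. Off $\partial\mathcal M$, each $S_n$ with $n>0$ consists of curves of negative slope [CM1, Ch. 4]. There are finitely many, by (I) in reversed time. The set $S_{-n}$ is the mirror image of $S_n$.

Besides these facts and textbook analysis, we quote two classical theorems.

**(A)** [RS] For a stationary process with finitely many states, the tails $\bigcap_n\mathcal A_n^\infty$ and $\bigcap_n\mathcal A_{-\infty}^{-n}$ agree up to null sets.

**(B)** [AFP, Ch. 3] Let $A$ be a measurable subset of an open planar set $O$. Suppose that $\int_\Omega|1_A(x+y)-1_A(x)|\,dx=O(|y|)$ for each compact $\Omega\subset O$. Then the set $\partial^*A$ of points of $O$ at which $A$ has neither density $0$ nor density $1$ is rectifiable and has locally finite length. If its length is zero, $1_A$ is a.e. constant on each component of $O$.

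Section 3 describes a passage through a cusp. Section 4 proves a growth lemma for an induced map, and Section 5 shows that orbits with few returns are rare. Section 6 proves mixing with no rate, and Section 7 turns this into the rate $n^{-a}$.

Several ideas are borrowed. The induced map, the cusp coordinates and the adiabatic invariant come from [Ma, CM2, Z]. Proposition 4 and the exponent in (4.4) are known from [Z] and are reproved here. The growth lemma combines standard families [CD] and one-step expansion [CZ1] with the variation estimates of [LY, Ry]. Lemma 7 follows the treatment of two long excursions in [CZ2, JZ, BK], and its conclusion is essentially the first half of hypothesis (H3) of [VZ]. Lemma 9 is a quantitative relative of the div–curl lemma [Mu]. The smoothing in Section 7 is in the spirit of [BSC, LSV].

## 3. The corner series

A *series* is a maximal string $x_1,\dots,x_N$ of consecutive collisions with two of the walls, say $\Gamma_1$ and $\Gamma_2$. Let $P$ be their common vertex. These walls lie on opposite sides of the $s$-axis, which therefore crosses $\Gamma_3$ transversally at an interior point $D$. Let $x_D\in\mathcal M$ be the vector at $D$ aimed at $P$.

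Let $\alpha_n$ be the angle through which the wall turns between $P$ and $x_n$. Let $\gamma_n\in(0,\pi)$ be the angle between the velocity and the tangent directed along the wall towards $P$. Thus $\sin\gamma_n=\cos\varphi_n$. The flight from $x_n$ to $x_{n+1}$ crosses the axis at the angle
$$v_n=\gamma_n+\alpha_n=\gamma_{n+1}-\alpha_{n+1}\in(0,\pi),\qquad\text{so}\quad v_n-v_{n-1}=2\alpha_n.\tag{3.1}$$
We also put $v_0=\gamma_1-\alpha_1$ and $v_N=\gamma_N+\alpha_N$.

In the chart of (h1), let $s_n$ be the abscissa of $x_n$ and $z_n=s_n^\beta/\beta$. Then $\tan\alpha_n=s_n^{\beta-1}$, $\mathcal K_n=(\beta-1)s_n^{\beta-2}\cos^3\alpha_n$, and
$$s_n-s_{n+1}=\tau_n\cos v_n,\qquad z_n+z_{n+1}=\tau_n\sin v_n.\tag{3.2}$$

The cusp is invariant under $(s,z)\mapsto(\lambda s,\lambda^\beta z)$. Differentiating this action along a trajectory gives the *scaling field*
$$X_n=\frac{s_n\sin\gamma_n}{\cos\alpha_n},\qquad Y_n=(\beta-1)\sin v_n\cos v_n .$$
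It satisfies the first two equations of (2.1), except for one cosine.

**Lemma 3.** *In the chart, $\kappa_nX_n=(\beta-1)\sin2\alpha_n$, and*
$$X_{n+1}=X_n+\tau_nY_n,\qquad Y_{n+1}=Y_n+\cos(2\gamma_{n+1})\,\kappa_{n+1}X_{n+1}.$$

*Proof.* The first identity follows from the formula for $\mathcal K_n$. By (3.1),
$$X_n=s_n\sin v_n-\beta z_n\cos v_n,\qquad X_{n+1}=s_{n+1}\sin v_n+\beta z_{n+1}\cos v_n .$$
Subtracting and using (3.2) gives the second. The third is $\sin2v_{n+1}-\sin2v_n=2\cos2\gamma_{n+1}\sin2\alpha_{n+1}$. ∎

Define $\sigma=\sigma_N=N^{-\beta a/(2\beta-1)}$ and $\theta=\theta_N=\sigma^{\beta-1}$, so that $\sigma\theta^2=N^{-1-a}$.

**Proposition 4.** *Every series is finite. If a series is long enough, or comes close enough to $P$, then it lies in the chart and:*

1. *$\min s_n\sim N^{-a}$ and $s_1\sim s_N\sim\max s_n\sim\sigma$;*
2. *$|v_0|$, $|\pi-v_N|$, $\sin\gamma_1$ and $\sin\gamma_N$ are $O(\theta)$;*
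3. *for $1<n<N$, $\ \alpha_nX_n\sim\sigma\theta^2$ and $\alpha_n/\sin\gamma_n\le C/\min(n,N-n)$.*

*Proof.* Consider first any run $x_1,x_2,\dots$ in the chart whose flights are inward, that is, $v_n\le\pi/2$. The $\alpha_n$ do not increase, so $v_n\ge(2n-1)\alpha_n$. With (3.2) this gives
$$e_n:=\tan\alpha_n\cot v_n\le\frac1{2n-1},\qquad 0\le d_n:=1-\frac{s_{n+1}}{s_n}\le\frac{2e_n}\beta .$$
In particular $s_2\sim s_1$. We have $X_n=(1-e_n)s_n\sin v_n$ and $\tau_nY_n=(\beta-1)d_ns_n\sin v_n$. Hence, for $n\ge2$,
$$\frac{s_{n+1}^{\beta-1}X_{n+1}}{s_n^{\beta-1}X_n}=(1-d_n)^{\beta-1}\Big(1+\frac{(\beta-1)d_n}{1-e_n}\Big)=e^{O(n^{-2})}.$$
Multiplying these ratios, and using $\gamma_2>\alpha_1$, we get
$$s_n^\beta\sin\gamma_n\sim s_2^\beta\sin\gamma_2\ge c\,s_1^{2\beta-1}\qquad(n\ge2).\tag{3.3}$$
So $\alpha_n$ is bounded below along the run, and by (3.1) the run ends. It cannot be extended backwards forever either, since $\alpha_n$ grows in that direction. Outward runs are the time reversals of inward runs.

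By (3.1), $2\sum\alpha_n\le\pi$ over the interior collisions of any series. So a long or infinite series has a collision very close to $P$. Let $x_1,\dots,x_N$ be the maximal string in the chart containing such a collision. It moves inward up to a collision $x_m$, and then outward. By (3.3), $s_1^{2\beta-1}\le Cs_m^\beta$ (trivially if $m=1$), so $x_1$ is also very close to $P$.

A flight leaving $\Gamma_1\cup\Gamma_2$ outside the chart stays beyond the tangent at its starting point, hence at a definite distance from $P$. So $x_0$ lies on $\Gamma_3$. The flight from $x_0$ clears the wall opposite to $x_1$ at the abscissa $2s_1$, so $\tan v_0\le(1+2^\beta)z_1/s_1$. Also $v_0>-\alpha_1$. Thus
$$|v_0|+\gamma_1=O(\alpha_1)\quad\text{whenever a flight from }\Gamma_3\text{ lands near }P.\tag{3.4}$$
Consequently $m\ge2$ and $\gamma_2\sim\alpha_1$. Since $|\gamma_m-\pi/2|\le\alpha_m$, (3.3) gives $s_1^{2\beta-1}\sim s_m^\beta$. The same holds at the other end by time reversal, and the string is the whole series.

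Summing (3.1) gives $N\alpha_m\le C$. Conversely, $\alpha_n\sim\alpha_m$ while $\gamma_n\in[\pi/4,3\pi/4]$, by (3.3). Crossing this interval therefore takes at least $c/\alpha_m$ collisions. Thus $\alpha_m\sim1/N$, which proves (1), (2) and the first part of (3). The second part follows from $\gamma_n\ge(2n-2)\alpha_n$ for $n\le m$, and time reversal. ∎

## 4. Hyperbolicity of the induced map

Fix a large $N_0$ and call a series *long* if $N>N_0$. Let $M$ be the set of collisions that belong to no long series. Let $R$ be the first return time to $M$, and $F=\mathcal F^R$. The set $M$ is symmetric under time reversal, and membership in it is decided by $i_{-N_0},\dots,i_{N_0}$.

By Proposition 4, $M$ stays away from the vertices, and it exhausts the rest of $\mathcal M$ as $N_0\to\infty$. For $x\in M$, either $R(x)=1$, or $\mathcal Fx$ starts a long series and $R(x)=N+1$. In the second case $x$ and the mirror image of $Fx$ are within $O(\theta_N)$ of one of the three points $x_D$.

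By (2.1), $\eta_n$ never decreases. At each arrival in $M$ it grows by a factor at least $1+2\mathcal K_n\tau_{n-1}\ge\Lambda_0>1$, and the slope $d\varphi/dr$ lies in a fixed interval $[1/b,b]$. From now on constants may depend on $N_0$, except in Proposition 5.

### 4.1. Variation along unstable curves

An *unstable curve* $W$ is an increasing $C^2$ curve on an open interval, with slope in $[1/b,b]$ and almost all points in $M$. Its parametrization is part of the data: $W$ carries the measure $\nu_W=dt$, of total mass $\mathsf m(W)$. *Stable curves* are the mirror images of unstable curves. Put
$$\mathcal D=\max\big\{|(\log|r'|)'|,\ |(\log|\varphi'|)'|,\ |(\log\eta)'|\big\}.$$
Let $\zeta_W$ be the measure $\mathcal D\,\eta^{-1}dt$ on $W$, plus an atom $\lim\eta^{-1}$ at each end. Let $Z(W)$ be its total mass. Since $\zeta_W$ dominates the variation of $\eta^{-1}$,
$$\sup\eta^{-1}\le Z(W),\qquad \mathsf m(W)\le CZ(W),\qquad Z(W|_J)\le Z(W)\ \text{ for any interval }J.\tag{4.1}$$
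A *family* is a collection of curves indexed by a measure space. Its $\nu$, $\mathsf m$, $\zeta$ and $Z$ are obtained by integrating over the index.

A *branch* of $W$ is a maximal interval $J$ on which $R$ and $i_1,\dots,i_R$ are a.e. constant. The images of the branches form the family $FW$. On a branch put $\Lambda=\eta_R/\eta_0$ and
$$\Delta=\frac{|\varphi_0'|}{\tau_0\mathcal K_0}+\sum_{n=1}^R\Big(|(\log\tau_{n-1})'|+|(\log\mathcal K_n)'|+|(\log\cos\varphi_n)'|\Big).$$
The logarithmic derivative of a sum of positive terms is an average of their logarithmic derivatives. So (2.1) gives
$$\mathcal D_R\le\mathcal D_0+\Delta.\tag{4.2}$$
The first term of $\Delta$ accounts for the factor $\cos\varphi_0$ in $\xi_1=\cos\varphi_0|r_0'|+\tau_0\eta_0\ge\tau_0\mathcal K_0|r_0'|$. By (4.1) and (4.2),
$$Z(F(W|_J))\le\omega(J)\,Z(W),\qquad\text{where}\quad\omega(J)=\sup_J\Lambda^{-1}+\int_J\Lambda^{-1}\Delta\,dt.\tag{4.3}$$

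### 4.2. A passage through the cusp

**Proposition 5.** *If $J$ is a branch with $R=N+1>1$, then $\omega(J)\le C\sigma_NN^{-1}\log N$, with $C$ independent of $N_0$.*

*Proof.* By (2.1) and Lemma 3, the Wronskian $E_n=\eta_nX_n-\xi_nY_n$ is nondecreasing:
$$E_{n+1}-E_n=(1-\cos2\gamma_{n+1})\,\kappa_{n+1}\xi_{n+1}X_{n+1}\ge0 .$$
At the exit, $|Y_N|\le C\theta$ and $\xi_N\le\eta_N/\kappa_N\le CX_N\eta_N/\theta$. So $E_N\le CX_N\eta_N$.

Let $p$ be the first index with $v_p\ge3\pi/4$. By Proposition 4, $1<p<N$ and $X_p\sim s_p\sim N^{-a}$. For $p\le n<N$ we have $\pi-v_n\ge\alpha_{n+1}\ge\alpha_n$. Hence $\pi-\gamma_n\le2(\pi-v_n)$, and $-Y_n\ge cX_n/s_n$. Therefore
$$X_n(\xi_n/s_n+\eta_n)\le CE_n\le CX_N\eta_N\qquad(p\le n<N).\tag{$*$}$$

*Expansion.* We have $\eta_1\ge\kappa_1\xi_1\ge c\theta\,\xi_1/X_1$ and $Y_1\le C\theta$. So for some $\lambda\sim\xi_1/X_1$, the inequalities $\xi_n\ge\lambda X_n$ and $\eta_n\ge\lambda Y_n$ hold at $n=1$. They persist by induction, because $\cos2\gamma_n\le1$. Insert $\xi_p\ge\lambda X_p$ and $\xi_1\ge\tau_0\eta_0$ into $(*)$ at $n=p$. This gives
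$$\Lambda^{-1}\le\frac{\eta_0}{\eta_N}\le CN^aX_1X_N\le C\,\frac\sigma N\cdot\frac{\sin\gamma_1}\theta\cdot\frac{\sin\gamma_N}\theta\le C\frac\sigma N.\tag{4.4}$$

*Distortion.* We claim that
$$\xi_n/s_n+\eta_n\le C\alpha_n\eta_N/\theta\qquad(1\le n\le N).\tag{4.5}$$
For $p\le n<N$ this follows from $(*)$, since $X_N\le C\sigma\theta$ and $\alpha_nX_n\sim\sigma\theta^2$. For $n=N$ it follows from the bound on $\xi_N$ above. For $n<p$ use $\xi_n\le\xi_p$, $\eta_n\le\eta_p$ and $s_n\ge cs_p$.

Now $|s_n'|\le\xi_n/\sin\gamma_n$, $|\gamma_n'|\le\eta_n$ and $|v_n'|=\eta_n$. Inside the series, $\tau_n=(z_n+z_{n+1})/\sin v_n$ and $\sin v_n\ge\min(\sin\gamma_n,\sin\gamma_{n+1})$. The collisions $x_0$ and $x_{N+1}$ near $D$ are transversal, and they contribute $O(\eta_{N+1})=O(\eta_N)$ to $\Delta$. With (4.5) and Proposition 4(3) we obtain
$$\Delta\le C\sum_{n=1}^N\frac{\xi_n/s_n+\eta_n}{\sin\gamma_n}\le C\,\frac{\eta_N}\theta\Big(\log N+\frac\theta{\sin\gamma_1}+\frac\theta{\sin\gamma_N}\Big).$$
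By (4.4), $\Lambda^{-1}\Delta\le C\sigma N^{-1}(\log N)\,\eta_N/\theta$. Finally $\int_J\eta_N\,dt\le C\theta$, because $v_N$ is monotone on $J$ and $|\pi-v_N|\le C\theta$. ∎

### 4.3. The growth lemma

**Lemma 6.** *If $N_0$ is large enough, there is $\vartheta<1$ such that every unstable family $\mathcal G$ satisfies*
$$Z(F^k\mathcal G)\le\vartheta^kZ(\mathcal G)+C\,\mathsf m(\mathcal G),\qquad k\ge0 .$$

*Proof.* It suffices to show that $\sum_J\omega(J)\le\vartheta$ for all sufficiently short curves. Indeed, cut any curve $W$ along a fine grid of vertical lines. Averaging over translates of the grid shows that this can be done while adding at most $C\mathsf m(W)$ to $Z$. Then (4.3) gives $Z(FW)\le\vartheta Z(W)+C\mathsf m(W)$, and we iterate.

On a branch with $R=1$ we have $\Lambda\ge1+\kappa_1\tau_0$, so $\Lambda^{-1}\le C\cos\varphi_1$. Hence $\int_J\Lambda^{-1}\Delta$ is at most a constant times the sum of the lengths of the branch and its image. The first intersection of a ray with a given wall is continuous on the compact set of rays that meet this wall. So these lengths tend to zero uniformly with the length of $W$, and $\omega(J)=\sup_J\Lambda^{-1}+o(1)$.

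*Suppose $W$ has no branch with $R>1$.* Then it has at most two branches. If it has two, they are separated by a tangent ray, so $\cos\varphi_1=o(1)$ on one of them. Thus $\sum\omega(J)\le\Lambda_0^{-1}+o(1)$.

*Suppose $W$ has a branch with $R>1$.* By (3.4), $\kappa_1\ge c/s_1$ near $x_D$. So $\kappa_1\tau_0\ge10$ on a neighborhood of $x_D$ that does not depend on $N_0$. If $N_0$ is large and $W$ is short, then $W$ lies in this neighborhood. By (I), $W$ has at most two branches for each $N>N_0$. It has at most four with $R=1$, since for each choice of $i_1$ they make up a difference of two intervals. Thus
$$\sum_J\omega(J)\le\frac4{10}+C\sum_{N>N_0}\frac{\sigma_N\log N}N+o(1).$$
The series converges, so this is at most $1/2+o(1)$ for large $N_0$. ∎

Slice $\mu|_M$ along the lines of slope one, with $dt=\varrho\,dr$, to obtain an unstable family $\mathcal W_0$. Since $\partial M$ has finite length, $Z(\mathcal W_0)<\infty$. Put $\mathcal W_k=F^k\mathcal W_0$, and let $\mathcal V_k$ be its mirror image. Both families have measure $\mu|_M$, and by Lemma 6
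$$\sup_kZ(\mathcal W_k)=\sup_kZ(\mathcal V_k)<\infty.\tag{4.6}$$

## 5. Distribution of the return times

For large $m$ write $\ell=\lceil\log^2m\rceil$.

**Lemma 7.** *The points that visit $M$ at most $\ell$ times during $m$ given consecutive steps have measure $O(m^{-a})$.*

*Proof.* Let $L_n=\{x\in M:R>n\}$. On $\mathcal FL_n$ we have $s\le C\sigma_n$ and $\cos\varphi\le C\theta_n$. Hence
$$\mu(L_n)\le C\sigma_n\theta_n^2=Cn^{-1-a}.$$
For the same reason, every unstable curve satisfies
$$\nu_W(L_n)\le Z(W)\int_{L_n}\eta_0\,dt\le CZ(W)\int_{L_n}\cos\varphi_1\,|dr_1|\le C\sigma_n\theta_nZ(W).$$

The set $L_n$ is covered by segments of slope one that have bounded $Z$ and fill strips of width $O(\theta_n)$. By (4.3) and Proposition 5, the images of their branches in $L_n$ form a family with $Z\le C\theta_n\sigma_n\log n$. By Lemma 6, all later images obey a bound of the same form. Therefore
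$$\mu(L_n\cap F^{-k}L_n)\le C\sigma_n^2\theta_n^2\log n=Cn^{-1-a}\sigma_n\log n,\qquad k\ge1 .$$

If an orbit has at most $\ell$ visits in $[1,m]$, then at most $\ell+1$ consecutive excursions from $M$ cover $[0,m]$. The event that one of them is longer than $m/2$ has measure at most
$$\sum_{j>m/2}(j+m+1)\,\mu(R=j)=O(m^{-a}).$$
Otherwise two of them are longer than $n=\lfloor m/(2\ell+2)\rfloor$, and the first of the two starts in $[-m,m]$. This has measure at most $Cm\ell\,n^{-1-a}\sigma_n\log n=O(m^{-a})$. ∎

**Lemma 8.** *Suppose that $x$ and $y$ have the same itinerary on $[-n',n]$, and that $x$ visits $M$ at least $\ell$ times in each of $[-n',-1]$ and $[1,n]$. Then $\operatorname{dist}(x,y)\le C\Lambda_0^{-a\ell}$.*

*Proof.* Reversing time if necessary, assume that the segment from $x$ to $y$ is increasing. By (I), its points share the itinerary on $[0,n]$. So they share at least $\ell-2N_0$ visits to $M$. Since $\int\eta_n\,dt\le2\pi$, we get $\int\eta_0\,dt\le C\Lambda_0^{-\ell}$. By (h1),
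$$\int\eta_0\,dt\ge|\varphi(x)-\varphi(y)|+c\,|r(x)-r(y)|^{\beta-1}.\qquad∎$$

## 6. Mixing without a rate

### 6.1. Translating the future against the past

Place the three rectangles far apart in the plane, and extend functions on $M$ by zero. A *past function* is a function on $M$, bounded by $2$, that is constant on each curve of $\mathcal W_k$ for all large $k$. A *future function* is defined in the same way with $\mathcal V_k$. Functions bounded by $2$ that depend on finitely many past (future) symbols and return times are examples.

For a Lipschitz function $\phi\ge0$ write $\|\phi\|=\sup\phi+\operatorname{Lip}\phi$.

**Lemma 9.** *Let $w$ be a future function, and let $\zeta^s=\zeta_{\mathcal V_k}$ for a sufficiently large $k$.*

*(a) Let $W$ be an unstable curve, and suppose that*
$$G(t)=\int\phi(x)\,(\varrho w)(x+(0,t))\,d\nu_W(x)$$
*is continuous on $[0,\varepsilon]$. Let $E$ be the set swept out by $W\cap\operatorname{supp}\phi$ under these translations. Then on $[0,\varepsilon]$,*
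$$|G(t)-G(0)|\le CZ(W)\big(\varepsilon\|\phi\|+\zeta^s(E)\sup\phi\big).$$

*(b) If $u$ is a past function, then*
$$H(y)=\int\phi(x)u(x)\,(\varrho w)(x+y)\,d\mu(x)$$
*is Lipschitz in $y\in\mathbb R^2$ with constant $C\|\phi\|$.*

*Proof.* Write $W$ as a graph $\varphi_W(r)$ of slope $b_W$, with $\phi\,\nu_W=p(r)\,dr$. Write $V\in\mathcal V_k$ as a graph $\varphi_V(r)$ of slope $-b_V$, with $\nu_V=q(r)\,dr$. Extend $p$ and $q$ by zero off their open intervals.

Since $q=1/|r'|$ and $b_V=|\varphi'/r'|$, we have $|dq|+q|db_V|\le C\,d\zeta_V$, jumps included. Similarly $p\le CZ(W)\sup\phi$ and $\int(|dp|+p|db_W|)\le C\|\phi\|Z(W)$.

Let $f\in C^1_c(\mathbb R)$. Decompose $\mu|_M$ along $\mathcal V_k$, and integrate by parts on each $V$:
$$\int f'G\,dt=\int w(V)\int f'(\varphi_V-\varphi_W)\,pq\,dr\,dV=\int w(V)\int f(\varphi_V-\varphi_W)\,d\Big(\frac{pq}{b_W+b_V}\Big)\,dV .$$
Assume first that $p$ vanishes near the ends of $W$, and use the product rule. In the terms containing $dp$ or $db_W$, the measure $q\,dr\,dV$ reassembles into $\mu|_M$, which has bounded density. The other terms are controlled by $\zeta^s$. Thus
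$$\Big|\int f'G\,dt\Big|\le C\|\phi\|Z(W)\|f\|_{L^1}+C\int|f(\varphi-\varphi_W(r))|\,p(r)\,d\zeta^s(r,\varphi).\tag{6.1}$$
Cutting $p$ off linearly near its ends and passing to the limit gives (6.1) in general. For (a), let $f$ increase to $1_{(0,t)}$.

For (b), integrate (6.1) over $W\in\mathcal W_k$. Since this family has measure $\mu|_M$, for each $\varphi$ we have
$$\int|f(\varphi-\varphi_W(r))|\,p_W(r)\,dW\le C\|f\|_{L^1}\sup\phi$$
for almost every $r$. By Fatou's lemma this holds for every $r$. With (4.6) we get $|\int f'(t)H(0,t)\,dt|\le C\|\phi\|\|f\|_{L^1}$.

The computation is unchanged if the unstable curves are first translated, or if $r$ and $\varphi$ exchange roles. So both distributional derivatives of the continuous function $H$ are bounded by $C\|\phi\|$. ∎

### 6.2. The tail is trivial

**Lemma 10.** *The $\sigma$-algebra $\mathcal T=\bigcap_n\mathcal A_n^\infty$ is trivial.*

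*Proof.* Let $A\in\mathcal T$. By (A), $1_{A\cap M}$ is an $L^1$ limit of past functions, and $1_{M\setminus A}$ is an $L^1$ limit of future functions. Apply Lemma 9(b) to them with $\phi=1$. Then $H(0)=0$, so $H(\pm y)\le C|y|$. As $N_0$ may be taken arbitrarily large, for each compact $\Omega\subset\operatorname{int}\mathcal M$ and small $y$ we obtain
$$\int_\Omega|1_A(x+y)-1_A(x)|\,dx\le C_\Omega|y|\qquad\text{for all }A\in\mathcal T .$$
By the Kolmogorov–Riesz theorem, $\{1_A:A\in\mathcal T\}$ is precompact in $L^1(\mu)$. So $\mathcal T$ contains no infinite independent sequence of sets of measure $1/2$, and hence has an atom $A$. Its images are atoms of the same measure, so there are only finitely many of them. By (B), $B=\bigcup_j\partial^*(\mathcal F^jA)$ is rectifiable and has locally finite length. Wherever $\mathcal F$ is smooth, it maps $B$ into $B$.

We show that $B$ has length zero. Let $B^+$ be the part of $B$ where the tangent is increasing. Almost every point of $B^+$ has a nonsingular future, because the curves in $S_n$, $n>0$, have negative slope.

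Every such orbit visits a fixed compact set $\Omega\subset\operatorname{int}\mathcal M$ infinitely often. Indeed, a long series is followed by a transversal collision near $D$. And a long run of almost grazing collisions in $M$ would be an almost straight path longer than $\operatorname{diam}Q$.

Up to null sets, the first return map to $\Omega$ therefore sends $B^+\cap\Omega$ injectively into itself. By (2.1) it strictly expands the length $|d\varphi|+\mathcal K|dr|$. This length is finite on $B^+\cap\Omega$, so it is zero. Enlarging $\Omega$ shows that $B^+$ is null. Time reversal treats the rest of $B$.

By (B), each $\mathcal F^jA$ is a union of whole rectangles. Flights from each wall to each other wall have positive measure. So if $A$ contains one rectangle, then $\mathcal FA$ contains the other two, and $\mathcal F^2A$ contains all three. Hence $\mu(A)=1$. ∎

### 6.3. Uniformity over curves

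**Lemma 11.** *Given $L,\delta>0$, there is $n_0$ with the following property. Let $W$ be an unstable curve with $Z(W)\le L\,\mathsf m(W)$. Let $w$ depend on finitely many of $i_0,i_1,\dots$, with $|w|\le2$ and $\mu(w)=0$. Then*
$$\Big|\int w\circ\mathcal F^n\,d\nu_W\Big|\le\delta\,\mathsf m(W)\qquad\text{for all }n\ge n_0 .$$

*Proof.* We thicken $W$ to a strip and then apply Lemma 10. Normalize $\mathsf m(W)=1$, so that $\nu_W\le CL\,dr$. All choices below are independent of $W$, $w$ and $n$.

Discarding mass at most $\delta/8$ at the ends of $W$, we may assume that $\varrho\ge c>0$ on $W$. Choose a compact $\Omega\subset\operatorname{int}\mathcal M$ containing a fixed neighborhood of all these curves. For the rest of this proof, enlarge $N_0$ so that $M$ contains a neighborhood of $\Omega$, up to null sets.

Fix $j$. Let $\Sigma$ be the set of points of $\Omega$ near which the first $j$ return times, or the itinerary up to the $j$-th return, are not constant. It is compact and lies in $\bigcup_{n>0}S_n$. So it meets each graph with slopes in $[1/b,b]$ in a countable set. By Arzelà–Ascoli, small neighborhoods of $\Sigma$ meet all such graphs in uniformly small length.

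Choose a Lipschitz cutoff $0\le\chi\le1$ that vanishes near $\Sigma$ and satisfies $\int(1-\chi)\,d\nu_W\le\delta/8$. Apply Lemma 9(a) to $w\circ\mathcal F^n$, with $\phi=\chi/\max(\varrho,c)$. The function $G$ is continuous, because $w\circ\mathcal F^n$ is locally constant off finitely many curves of negative slope. The value $G(0)$ is within $\delta/2$ of the integral to be estimated.

For small $\varepsilon$, the set $E$ lies in a fixed compact subset of $\Omega\setminus\Sigma$. There $F^j$ is smooth with bounded derivatives, and the last $j$ steps in the construction of $\mathcal V_k$ create no endpoints. Iterating (4.2) in reversed time gives
$$\zeta^s(E)\le\Lambda_0^{-j}Z(\mathcal V_{k-j})+C_{j,\chi}\,\mu(E)\le C\Lambda_0^{-j}+C_{j,\chi}\,\varepsilon .$$
Note that $\sup\phi\le1/c$ for every $j$. Choose $j$ large, then $\chi$, then $\varepsilon$ small. We get $|G(t)-G(0)|\le\delta/4$ on $[0,\varepsilon]$.

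In the notation of Lemma 9,
$$\frac1\varepsilon\int_0^\varepsilon G\,dt=\int h\cdot w\circ\mathcal F^n\,d\mu,\qquad h=\varepsilon^{-1}p(r)\,1_{\{0<\varphi-\varphi_W(r)<\varepsilon\}} .$$
In absolute value this is at most $2\|\mathbb E(h\mid\mathcal A_n^\infty)-\mu(h)\|_{L^1}$, which tends to zero by Lemma 10 and reverse martingale convergence. The functions $h$ have uniformly bounded variation, so they form a precompact subset of $L^1$. Hence the convergence is uniform in $W$. ∎

## 7. Proof of the main theorems

**Proof of Theorem 2.** We show that for all large $m$,
$$\Theta(5m)\le\tfrac15\,\Theta(m)+Cm^{-a}.\tag{7.1}$$
This suffices. Since $5^{a-1}<1$, it keeps $m^a\Theta(m)$ bounded along a geometric progression of ratio $5$, and $\Theta$ is nonincreasing.

Take $u,w$ as in the definition of $\Theta$. By approximation, we may assume that they depend on finitely many symbols. Put
$$U=u\circ\mathcal F^{-2m}-\mu(u),\qquad V=w\circ\mathcal F^{3m}-\mu(w).$$
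We must bound $\mu(UV)$. We will replace $V$ by an $\mathcal A_{-m}^{2m}$-measurable function bounded by $1/5$.

*Step 1: pass to $M$.* Let $j(y)\ge0$ be the first time at which the orbit of $y$ is in $M$. Let $R_\ell$ be the time of the $\ell$-th return to $M$. For $0\le j\le m$ define on $M$
$$u_j=U\circ\mathcal F^{-j}\cdot1_{\{\mathcal F^{-1}x,\dots,\mathcal F^{-j}x\notin M\}},\qquad w_j=V\circ\mathcal F^{-j}\cdot1_{\{R_\ell\le m\}} .$$
These are past and future functions respectively. Splitting according to the value of $j(y)$ and using Lemma 7, we get
$$\mu(UV)=\sum_{j=0}^m\mu(u_jw_j)+O(m^{-a}).$$

*Step 2: smooth the future.* Put $\varepsilon=m^{-4}$ and $\phi=1/\max(\varrho,1/m)$. Then $\|\phi\|=O(m^2)$, and $\phi\varrho=1$ off a set of measure $O(m^{-2})$. Let $B_x=x+[0,\varepsilon]^2$ and
$$\psi_j(x)=\phi(x)\,\varepsilon^{-2}\int_{B_x}w_j\,d\mu .$$
Averaging Lemma 9(b) over $[0,\varepsilon]^2$ gives $\mu(u_jw_j)=\mu(u_j\psi_j)+O(m^{-2})$. Define $\Psi(y)=\psi_{j(y)}(\mathcal F^{j(y)}y)$ if $j(y)\le m$, and $\Psi(y)=0$ otherwise. Then
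$$\mu(UV)=\mu(U\Psi)+O(m^{-a}).$$

*Step 3: $|\Psi|\le1/5$.* Let $\mathcal G$ be the restriction of $\mathcal W_0$ to $B_x$. By (4.1) and Lemma 6,
$$Z(F^\ell\mathcal G)\le C(\vartheta^\ell+\mu(B_x)).$$
The curves of $F^\ell\mathcal G$ with $Z>L\,\mathsf m$ have total mass at most $Z(F^\ell\mathcal G)/L$.

On each of the other curves the elapsed time $R_\ell$ is constant. If $R_\ell>m$, the curve contributes nothing to $\int_{B_x}w_j\,d\mu$. Otherwise it contributes the integral of $(w-\mu(w))\circ\mathcal F^n$, with $n=3m-j-R_\ell\ge m$. Lemma 11 applies to this integral when $m\ge n_0(L,\delta)$. Since $\phi(x)\mu(B_x)\le2\varepsilon^2$,
$$|\psi_j(x)|\le2\delta+\frac CL\big(1+m^9\vartheta^\ell\big).$$
Fix $\delta$ small and $L$ large. The right side is then at most $1/5$ for all large $m$.

*Step 4: return to symbols.* The functions $\psi_j$ have Lipschitz constants $O(m^6)$. The visits to $M$ in $[0,m]$ are determined by the itinerary on $[-m,2m]$. If $y$ visits $M$ at least $\ell$ times in each of $[-m,-1]$ and $[m+1,2m]$, then by Lemma 8 the oscillation of $\Psi$ on the $[-m,2m]$-cylinder of $y$ is $O(m^6\Lambda_0^{-a\ell})=O(1/m)$.

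By Lemma 7, $\widetilde\Psi=\mathbb E(\Psi\mid\mathcal A_{-m}^{2m})$ therefore satisfies $\|\Psi-\widetilde\Psi\|_{L^1}=O(m^{-a})$. Now $|\widetilde\Psi|\le1/5$, while $U$ is centered and $\mathcal A_{-\infty}^{-2m}$-measurable. So $|\mu(U\widetilde\Psi)|\le\Theta(m)/5$, which proves (7.1). ∎

**Proof of Theorem 1.** Let $f_m=\mathbb E(f\mid\mathcal A_{-m}^m)$, and let $d=C\Lambda_0^{-a\ell}$ be the bound of Lemma 8. Discard the points with fewer than $\ell$ visits to $M$ in $[-m,-1]$ or in $[1,m]$. Discard also the $d$-neighborhood of $\partial\mathcal M$ and of the finitely many monotone curves in $\bigcup_{n=n_1}^{n_2}S_n$. The discarded set has measure $O(m^{-a}+d)$.

For every other point, Lemma 8 places its $[-m,m]$-cylinder in a disc of radius $d$ on which $f$ is Hölder. Hence
$$\|f-f_m\|_{L^1}=O(m^{-a}+d^\gamma)=O(m^{-a}),$$
and the same holds for $g$. With $m=\lfloor n/3\rfloor$, Theorem 2 gives
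$$|\mu(f\circ\mathcal F^n\cdot g)-\mu(f)\mu(g)|\le\|f\|_\infty\|g\|_\infty\,\Theta(n-2m)+O(m^{-a})=O(n^{-a}).\qquad∎$$
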